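\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The number of simplicial spheres\\ that come from oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the simplicial spheres that are boundaries of oriented matroid polytopes.
For every odd $d\ge5$ there are $2^{\Theta(n^{(d-1)/2})}$ such $(d-1)$-spheres on $n$ vertices, and the same holds for the neighborly ones.
For even $d=2k\ge4$ a gap remains: the number lies between $2^{\Omega(n^{k-1+1/k})}$ and $2^{O(n^k)}$.
In both cases almost all of these spheres are non-polytopal.

We also construct uniform oriented matroids for all of Kalai's squeezed spheres and for all Bier spheres; the latter answers a question of Holleben and Yang.
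Finally, we show that a family of $2^{\Omega(n^2)}$ triangulated $3$-spheres due to Nevo, Santos and Wilson admits no oriented matroids.
\end{abstract}

\section{Introduction}

Simplicial spheres are far more numerous than simplicial polytopes.
Let $S(d,n)$ be the number of simplicial $(d-1)$-spheres with vertex set $[n]=\{1,\dots,n\}$, and let $P(d,n)$ count the polytopal ones.
By Steinitz's theorem the two numbers agree for $d=3$.
For fixed $d\ge4$, Goodman \& Pollack \cite{GP} and Alon \cite{Alon} proved that $\log P(d,n)=\Theta(n\log n)$, while Kalai \cite{Kalai} obtained
\[
\Omega(n^{\lfloor (d-1)/2\rfloor})\ \le\ \log S(d,n)\ \le\ O(n^{\lfloor d/2\rfloor}\log n).
\]
His lower bound comes from the \emph{squeezed spheres}.
It was improved for $d=4$ by Pfeifle \& Ziegler \cite{PZ}, and then to $\Omega(n^{d/2})$ for all even $d$ by Nevo, Santos \& Wilson \cite{NSW}.
Novik \& Zheng \cite{NZ} reached Kalai's bound with \emph{neighborly} spheres, in which any $\lfloor d/2\rfloor$ vertices form a face.

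A \emph{matroid sphere} is the boundary complex of a uniform acyclic oriented matroid; see Section~\ref{sec:chirotopes} and Bj\"orner et al.\ \cite[Chap.~9]{OM}.
The standard test for the polytopality of a simplicial sphere begins by deciding whether it is a matroid sphere (Bokowski \& Sturmfels \cite{BS}).
Some spheres fail this test, and some non-polytopal ones pass it \cite{BG}.
Thus the number $M(d,n)$ of matroid $(d-1)$-spheres with vertex set $[n]$ satisfies
\begin{equation}\label{eq:star}
P(d,n)\ \le\ M(d,n)\ \le\ S(d,n),\tag{$*$}
\end{equation}
and the problem is to locate it in this very wide range.

To our knowledge, no bounds on the order of $\log M(d,n)$ beyond \eqref{eq:star} have been recorded.
There are $2^{\Theta(n^d)}$ uniform oriented matroids of rank $d+1$ \cite[Sect.~7.4]{OM}, but very many of them share a boundary.
Padrol \cite{Padrol} constructed $2^{\Omega(n\log n)}$ neighborly oriented matroids, among them many non-realizable ones, which is still the order of growth of polytopes.
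Holleben \& Yang \cite[Sect.~5]{HY} point out that the count of oriented matroids does not specialize to matroid polytopes.
They ask whether all \emph{Bier spheres} are matroid spheres.
These form another very large family, most members of which are non-polytopal \cite{BPSZ}; an explicit non-polytopal one was given by Ferents \& Limonchenko \cite{FL}.

Our main result determines the order of $\log M(d,n)$ for all odd $d\ge5$, and improves both ends of the known range for even $d$.

\begin{theorem}\label{thm:main}
Let $d\ge4$ be fixed.
\begin{enumerate}
\item[\rm(i)] If $d$ is odd, then $\log M(d,n)=\Theta(n^{(d-1)/2})$.
\item[\rm(ii)] If $d=2k$ is even, then $\Omega(n^{k-1+1/k})\le\log M(d,n)\le O(n^k)$.
\item[\rm(iii)] There are $2^{\Omega(n^{\lfloor(d-1)/2\rfloor})}$ neighborly matroid $(d-1)$-spheres on $n$ vertices.
\end{enumerate}
Thus almost all matroid $(d-1)$-spheres are non-polytopal, and for $d\ge5$ so are almost all neighborly ones.

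If all dimensions are counted together, then $\log\sum_dM(d,n)$ equals $\varphi^n$ up to a factor polynomial in $n$, where $\varphi=(1+\sqrt5)/2$.
\end{theorem}

\begin{proof}
The cyclic $d$-polytope with $n$ vertices has $U(d,n)$ facets, where
\[
U(2k,n)=\frac{n}{n-k}\binom{n-k}{k},\qquad U(2k+1,n)=2\binom{n-k-1}{k}.
\]
In Section~\ref{sec:upper} we prove $\log_2M(d,n)\le d^2U(d,n)+O(dn\log n)$, which gives the upper bounds.
Section~\ref{sec:neighborly} yields (iii), and with it the lower bound in (i).
The lower bound in (ii) is proved in Section~\ref{sec:even}.
The last statement follows from Propositions~\ref{prop:neighborly} and~\ref{prop:upper}, since $\sum_k\binom{n-k}{k}=\Theta(\varphi^n)$ is a Fibonacci number.
\end{proof}

Dividing by $n!$ does not affect (i) and (ii), so they also hold for combinatorial types.
For odd $d$ the order in (i) is the same as for shellable spheres \cite{Lee,BZ}, and the base $\varphi$ is the one that Kalai \cite{Kalai} found for all spheres.
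In Section~\ref{sec:squeezed} we show that his spheres themselves have oriented matroids.
For $3$-spheres this was known, as Pfeifle \cite{Pfeifle} proved that squeezed $3$-spheres are polytopal.

\begin{theorem}\label{thm:families}
Every squeezed sphere and every Bier sphere is a matroid sphere.
\end{theorem}

We have not been able to close the gap in (ii).
The natural candidates for attaining the upper bound are the spheres of \cite{NSW}, but in Section~\ref{sec:obstruction} we show that their basic $3$-dimensional family contains no matroid spheres.
We conjecture that $\log M(2k,n)=o(n^k)$ for $k\ge2$.

\section{Chirotopes}\label{sec:chirotopes}

A \emph{chirotope of rank $d+1$} on a finite set $E$ is, in this paper, always uniform.
It is an alternating map $\chi$ from the $(d+1)$-tuples of distinct elements of $E$ to $\{+,-\}$ that satisfies the Grassmann--Pl\"ucker condition \cite[Thm.~3.6.2]{OM}:
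\begin{itemize}
\item[(GP)] For every $(d-1)$-tuple $\lambda$ and any four further elements $a,b,c,e$, the signs
\[
\chi(\lambda,a,b)\chi(\lambda,c,e),\qquad-\chi(\lambda,a,c)\chi(\lambda,b,e),\qquad\chi(\lambda,a,e)\chi(\lambda,b,c)
\]
are not all equal.
\end{itemize}
This condition does not depend on the order of $a,b,c,e$.
It holds for the determinant signs of vectors in general position, where the three corresponding products sum to zero.

A $d$-set $F$ is a \emph{facet} if $\chi(F,e)$ has the same value for all $e\notin F$.
We call $\chi$ \emph{acyclic} if it has a facet.
The \emph{circuit} on a set $Y=\{y_0,\dots,y_{d+1}\}$ gives $y_j$ the sign $(-1)^j\chi(Y\setminus y_j)$, up to a global sign.
We use the following facts from \cite[Sects.~9.1, 9.2]{OM}.
\begin{itemize}
\item[(F1)] The facets of an acyclic chirotope generate a simplicial PL $(d-1)$-sphere $\partial\chi$. These are the matroid spheres.
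\item[(F2)] A set of at most $d$ elements is a face of $\partial\chi$ if and only if it does not contain the positive part or the negative part of any circuit.
\item[(F3)] The stellar subdivision of a facet of a matroid sphere yields a matroid sphere.
\end{itemize}
Restrictions of acyclic chirotopes are acyclic, and elements that are not vertices can be deleted without changing $\partial\chi$.
The link of a vertex $v$ is the boundary of the \emph{contraction} $X\mapsto\chi(X,v)$.
Hence all links in a matroid sphere are matroid spheres.

\begin{lemma}\label{lem:insert}
Let $\chi$ be acyclic of rank $d+1\ge3$ on $E$, with $|E|>d+1$, and let $\chi'$ be its restriction to $E\setminus v$.
Say that a facet of $\chi'$ \emph{survives} if it is a facet of $\chi$, and that it is \emph{destroyed} otherwise.
\begin{enumerate}
\item[\rm(a)] The facets of $\chi$ are the surviving facets and the sets $G\cup v$, where $G$ is a ridge that lies in exactly one surviving facet.
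\item[\rm(b)] The destroyed facets form a connected or empty set in the dual graph of $\partial\chi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A facet of $\chi$ that avoids $v$ is a facet of $\chi'$, and every ridge of $\partial\chi$ lies in exactly two facets. This gives (a).
Suppose that the destroyed facets form two or more components.
Their boundaries are non-zero cycles mod~$2$ with no ridge in common, and by (a) they lie in the link of $v$.
But this link is a $(d-2)$-sphere, so it carries only one such cycle.
\end{proof}

\subsection{Extensions of the cyclic polytope}

Subsets of $[n]$ are always listed in increasing order, and sets of equal size are compared componentwise.
An \emph{ideal} is a down-closed family in this order.
Let $n>2k$, and let $\sigma$ assign a sign to each $2k$-subset of $[n]$.
We define an alternating map $\chi_\sigma$ on $[n]\cup\{p\}$ by
\[
\chi_\sigma(Y)=+\quad\text{for }Y\in\tbinom{[n]}{2k+1},\qquad
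\chi_\sigma(X,p)=\sigma(X)\quad\text{for }X\in\tbinom{[n]}{2k}.
\]
Its restriction to $[n]$ is the chirotope of the cyclic $2k$-polytope.
By Gale's evenness criterion, that polytope has two kinds of facets.
The unions of $k$ disjoint pairs $\{i,i+1\}$ form a family $\cF$, and such a facet $F$ survives in $\chi_\sigma$ if and only if $\sigma(F)=+$.
Every other facet $F$ begins with a maximal block $1,2,\dots,b$ of odd length, and it survives if and only if $\sigma(F)=-$.

The next lemma is a special case of Las Vergnas' extension criterion \cite[Sect.~7.1]{OM}.
It is familiar from the higher Bruhat orders (Ziegler \cite{Ziegler}), which Rambau \cite{Rambau} related to triangulations of cyclic polytopes.

\begin{lemma}\label{lem:extend}
Suppose that for each $(2k-1)$-set $\lambda\subset[n]$ the sign $\sigma(\lambda\cup y)$ changes at most once as $y$ increases through $[n]\setminus\lambda$.
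Then $\chi_\sigma$ is a chirotope.
\end{lemma}

\begin{proof}
We need to check (GP) only when $p$ is involved.
If $e=p$ and $a<b<c$, then up to a common factor the three signs are $\sigma(\lambda\cup c)$, $-\sigma(\lambda\cup b)$, $\sigma(\lambda\cup a)$.
By assumption they are not all equal.

Now let $\lambda=\kappa\cup p$ and $a<b<c<e$, and write $(uv)=\sigma(\kappa\cup\{u,v\})$.
A violation of (GP) means that $(ab)(ce)=(ae)(bc)=-(ac)(be)$.
By assumption, none of the sequences
\[
s_a=(ab),(ac),(ae);\quad s_b=(ab),(bc),(be);\quad s_c=(ac),(bc),(ce);\quad s_e=(ae),(be),(ce)
\]
alternates. We may negate $\sigma$ to get $(ac)=+$, and then each of the four cases is contradictory:
\[
\begin{array}{cc|c|c|c|c}
(ab)&(be)&(ce)&(bc)&(ae)&\text{alternating sequence}\\\hline
+&+&-&+\text{ by }s_b&-&s_e\\
-&+&+&+\text{ by }s_c&-&s_a\\
+&-&+&+\text{ by }s_c&+&s_e\\
-&-&-&-\text{ by }s_b&-&s_a
\end{array}
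\]
This proves the lemma.
\end{proof}

\section{Neighborly spheres}\label{sec:neighborly}

We let $p$ destroy a thin layer of $\cF$, modelled on the relative squeezed balls of \cite{NZ}.
The point is to find signs for all the $2k$-sets that are not facets.

\begin{prop}\label{prop:neighborly}
Let $k\ge2$, $n>2k$ and $N=\frac1{kn}\binom{n-k}{k}$.
There are at least $2^N$ neighborly matroid $(2k-1)$-spheres on $n+1$ vertices, and at least $2^{N-1}$ neighborly matroid $(2k-2)$-spheres on $n$ vertices.
\end{prop}

\begin{proof}
Let $I$ be an ideal of $k$-subsets of $[n]$, and put $\tau=-$ on $I$ and $\tau=+$ elsewhere.
For $X=\{x_1<\dots<x_{2k}\}$ let
\[
X'=\{x_1,x_3,\dots,x_{2k-1}\},\qquad X''=\{x_2,x_4,\dots,x_{2k}\},\qquad\sigma(X)=\tau(X')\,\tau(X'').
\]

\emph{The map $\chi_\sigma$ is a chirotope.}
Fix $\lambda=\{l_1<\dots<l_{2k-1}\}$ and put $\mu=\{l_1,l_3,\dots,l_{2k-1}\}$.
For $X=\lambda\cup y$ we have $x_t\le l_t\le x_{t+1}$, hence $X'\le\mu\le X''$.
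If $\mu\in I$, then $\tau(X')=-$ for all $y$. Otherwise $\tau(X'')=+$ for all $y$.
In either case the other factor changes sign at most once, since $X'$ and $X''$ weakly increase with $y$.
So Lemma~\ref{lem:extend} applies.

\emph{Its boundary is neighborly.}
By (F2) it suffices to show that each circuit has $k+1$ elements of either sign.
The circuits inside $[n]$ alternate.
For the circuit on $Y\cup p$, where $Y=\{y_0<\dots<y_{2k}\}$, put $X_j=Y\setminus y_j$ and $\sigma_j=\sigma(X_j)$.
As $p$ gets the sign $-$, we have to show that
\begin{equation}\label{eq:balance}
\sigma_0-\sigma_1+\sigma_2-\dots+\sigma_{2k}=1.
\end{equation}
Let $\nu=\{y_1,y_3,\dots,y_{2k-1}\}$.
Then $X_j'\le\nu\le X_j''$ for all $j$, and $X_0'=\nu=X_{2k}''$.
Moreover, $X_j$ and $X_{j+1}$ differ only in position $j+1$.

If $\nu\in I$, then $\sigma_j=-\tau(X_j'')$.
Hence $\sigma_j=\sigma_{j+1}$ for even $j<2k$, and the sum in \eqref{eq:balance} is $\sigma_{2k}=-\tau(\nu)=1$.
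If $\nu\notin I$, then $\sigma_j=\tau(X_j')$.
Hence $\sigma_j=\sigma_{j+1}$ for odd $j$, and the sum is $\sigma_0=\tau(\nu)=1$.

\emph{There are many different boundaries.}
The family $\cF$ has $\binom{n-k}{k}$ members.
So there is a number $s$ such that the family $\cF_s$ of all $F\in\cF$ for which $F'$ has element sum $s$ has at least $N$ members.
Given $A\subseteq\cF_s$, let $I$ consist of all $k$-sets with sum less than $s$ and of the sets $F'$ with $F\in A$. This is an ideal.
For $F\in\cF_s$ the set $F''$ has sum $s+k$, so $\sigma(F)=\tau(F')$.
Thus $F$ survives if and only if $F\notin A$, and we get at least $2^N$ different spheres $\partial\chi_\sigma$.

The link of $p$ in such a sphere is a neighborly matroid $(2k-2)$-sphere on $[n]$.
By Lemma~\ref{lem:insert}(a) it is the boundary of the set of surviving facets.
It therefore determines this set up to complementation in the boundary of the cyclic polytope, which leaves at least $2^{N-1}$ different links.
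\end{proof}

\section{The upper bound}\label{sec:upper}

We build a matroid sphere by inserting one element at a time, and charge each destroyed facet to its creation, as in the analysis of incremental convex hull algorithms by Clarkson \& Shor \cite{CS}.
No shelling is needed.

\begin{prop}\label{prop:upper}
For $n>d\ge2$ and $U=U(d,n)$ we have $M(d,n)\le n!\,(U+1)^n\,2^{d^2U}$.
\end{prop}

\begin{proof}
Let $\chi_n$ be an acyclic chirotope of rank $d+1$ on $[n]$.
For $j=n,\dots,d+2$ choose an element $v_j$ that lies in the fewest facets of $\chi_j$, and delete it to get $\chi_{j-1}$.
By Stanley's upper bound theorem \cite{Stanley}, the sphere $\partial\chi_j$ has at most $U(d,j)$ facets.
So $v_j$ lies in at most $d\,U(d,j)/j$ of them.
The formulas for $U(d,j)$ show that $U(d,j)/j$ is non-decreasing in $j$.
Hence the number of facets that are ever created in the sequence $\partial\chi_{d+1},\dots,\partial\chi_n$ is at most
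\[
d+1+\sum_{j=d+2}^n\frac{d\,U(d,j)}{j}\ \le\ 1+(n-d)\frac{d\,U}{n}\ \le\ d\,U.
\]
In particular, at most $d\,U$ facets are destroyed in total.

By Lemma~\ref{lem:insert}(a), the sphere $\partial\chi_j$ is determined by $\partial\chi_{j-1}$, the label $v_j$, and the set of destroyed facets.
To describe this set, we name one of its members or state that it is empty, which allows at most $U+1$ choices.
By Lemma~\ref{lem:insert}(b) we can then explore it by breadth-first search, recording with $d$ bits for each member which of its neighbors are destroyed.
The bits themselves show when a search has ended.
So all the searches together are described by one string of $d^2U$ bits, padded with zeros.
Finally, there are at most $n!$ insertion orders.
\end{proof}

\section{Even dimensions}\label{sec:even}

For even $d$ we start from a real configuration with many facets that have exactly $d+1$ vertices, and resolve them independently.
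Independent sign choices of this kind are the classical source of many oriented matroids \cite[Sect.~7.4]{OM}.
The diamond-shaped cuts follow \cite{NSW}, where they produce polytopes for $k=2$ and geodesic spheres for all $k$.

\begin{prop}\label{prop:even}
For fixed $k\ge2$ we have $\log M(2k,n)=\Omega(n^{k-1+1/k})$.
\end{prop}

\begin{proof}
Let $L\ge3$, $s=L^{k-1}$ and $H=s+1$, and take a convex $L$-gon.
For each corner $c\in[L]$ choose affine coordinates $(u_c,h_c)$ in which the corner is $(0,-H)$, and the points one third of the way along its two edges are $(\pm\sqrt H,H)$.
The parabola $h_c=u_c^2$ is tangent to the edges at these points.
Rounding off every corner with its parabolic arc thus gives a convex curve.
Let $Q$ be the polygon whose vertices are the points $(\pm\sqrt t,t)$, $t=0,1,\dots,H$, on all $L$ arcs.
Then $h_c\ge0$ on $Q$, and $h_c\ge H$ on all arcs other than the one at $c$.

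Let $E$ consist of the $kL(2H+1)$ affine functions on $\R^{2k}$ that define the facets of $Q^k$, chosen to be non-negative on $Q^k$, and of the $L^k$ functions
\[
g_{\mathbf c}(y_1,\dots,y_k)=h_{c_1}(y_1)+\dots+h_{c_k}(y_k)-s,\qquad\mathbf c\in[L]^k.
\]
We view $E$ as a configuration of $\Theta(L^k)$ vectors in a space of dimension $2k+1$.

Call a vertex $v=(v_1,\dots,v_k)$ of $Q^k$ \emph{special} if, for some $\mathbf c$, the numbers $t_r=h_{c_r}(v_r)$ are positive and have sum $s$.
Then $v_r$ lies on the arc at $c_r$, so the number of special vertices is
\[
N=L^k2^k\binom{s-1}{k-1}=\Theta\big(L^{k+(k-1)^2}\big).
\]
Let $Z_v\subset E$ consist of $g_{\mathbf c}$ and the $2k$ facet functions that vanish at $v$.
All other functions in $E$ are positive at $v$, because $H>s$.
The two neighbors of $v_r$ in $Q$ have heights $t_r\pm1$, so $g_{\mathbf c}$ is a linear combination of the other members of $Z_v$ in which no coefficient is zero.
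Consequently $\det Z_v=0$, while for each $z\in Z_v$,
\begin{equation}\label{eq:exchange}
\det(Z_v\setminus z,\,e)\ \text{ is non-zero and has the same sign for all }e\notin Z_v.
\end{equation}

Perturb $E$ slightly into general position and take its chirotope.
Then overwrite the signs of the $N$ sets $Z_v$ arbitrarily, and call the result $\chi$.
We claim that $\chi$ satisfies (GP).
Indeed, suppose that some $Z_v$ occurs in one of the three products.
The four sets in the other two products differ from $Z_v$ in a single element.
By \eqref{eq:exchange} their original determinants are non-zero, so $\chi$ retains their signs.
In the original configuration the three terms sum to zero, and the one containing $Z_v$ vanishes.
So the other two have opposite signs, as required.

The chirotope $\chi$ is acyclic: at a vertex of $Q^k$ whose first component is the end of an arc all $g_{\mathbf c}$ are positive, so the $2k$ functions that vanish there form a facet.
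By \eqref{eq:exchange}, the set $Z_v\setminus z$ is a facet for exactly one of the two signs of $Z_v$.
We thus get $2^N$ different spheres, and at least $2^{N-|E|}$ of them have the same vertex set.

By (F3), $M(2k,n)$ is non-decreasing in $n$.
Choosing $L=\Theta(n^{1/k})$ maximal with $|E|\le n$, we obtain $\log_2M(2k,n)\ge N-n=\Omega(n^{k-1+1/k})$.
\end{proof}

\section{Squeezed spheres and Bier spheres}\label{sec:squeezed}

A non-empty ideal $J$ of the poset $\cF$ generates a $(2k-1)$-ball $B(J)$.
The squeezed spheres \cite{Kalai} are the boundary $\partial B(J)$ of such a ball and the boundary $B(J)\cup(p*\partial B(J))$ of the cone over it.

For a simplicial complex $K$ with $\emptyset\in K\subsetneq2^{[k]}$, the Bier sphere of $K$ \cite{BPSZ} has the facets
\[
\{x_j:j\in A\}\cup\{y_j:j\notin A\cup i\},\qquad\text{where }A\in K\text{ and }A\cup i\notin K.
\]

\begin{proof}[Proof of Theorem~\ref{thm:families}]
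Let $I$ be the ideal generated by $J$ among all $2k$-subsets of $[n]$, so that $I\cap\cF=J$.
Write $b(X)$ for the largest $b\ge0$ with $[b]\subseteq X$, and put
\[
\sigma(X)=\begin{cases}+&\text{if }X\in I\text{ or }b(X)\text{ is odd},\\-&\text{otherwise.}\end{cases}
\]
To apply Lemma~\ref{lem:extend}, fix $\lambda$ and let $b=b(\lambda)$.
The first value of $y$ is $b+1$, and $b(\lambda\cup y)=b$ for all later values.
If $b$ is odd, then all terms $\sigma(\lambda\cup y)$ after the first are $+$.
If $b$ is even, then a later term is $+$ only if $\lambda\cup y\in I$, and in that case all earlier terms are $+$ as well.
So $\chi_\sigma$ is a chirotope.

The members of $\cF$ have even $b(F)$, so those that survive are exactly the members of $J$.
All other facets of the cyclic polytope have odd $b(F)$ and are destroyed.
By Lemma~\ref{lem:insert}(a) we get $\partial\chi_\sigma=B(J)\cup(p*\partial B(J))$, and the link of $p$ is $\partial B(J)$.
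Hence both kinds of squeezed spheres are matroid spheres.

For the Bier spheres take $n=3k$ and $V=\{2,5,\dots,3k-1\}$, and write $x_j=3j$ and $y_j=3j-2$.
The members of $\cF$ that contain $V$ are the sets
\[
F_A=V\cup\{x_j:j\in A\}\cup\{y_j:j\notin A\},\qquad A\subseteq[k].
\]
We have $F_A\le F_{B}$ if and only if $A\subseteq B$.
Let $J$ be the ideal of $\cF$ generated by the $F_A$ with $A\in K$.
Then $F_A\in J$ if and only if $A\in K$.
So the facets of $\partial B(J)$ that contain $V$ are the sets $F_A\cap F_{A\cup i}$ with $A\in K$ and $A\cup i\notin K$.
The Bier sphere of $K$ is therefore the link of $V$ in a squeezed sphere.
\end{proof}

\section{Spheres without oriented matroids}\label{sec:obstruction}

Construction~1 of \cite{NSW} starts with the join of two paths $a_1\dots a_n$ and $b_1\dots b_n$.
For each $k$, the tetrahedra $a_ia_{i+1}b_jb_{j+1}$ with $4k-3\le i+j\le4k$ form a ball, which is replaced by the cone over its boundary from a new vertex $c_k$.
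Coning off the outer boundary gives a $3$-sphere $\Sigma_n$.
It has $\Omega(n^2)$ triangles of the form $a_ib_jc_k$ that can be removed independently by bistellar flips, each of which turns two tetrahedra into three.

\begin{prop}\label{prop:obstruction}
For large $n$, neither $\Sigma_n$ nor any sphere obtained from it by flips of triangles $a_ib_jc_k$ is a matroid sphere.
\end{prop}

The signs $\chi(F,e)$ of the facets define a coherent orientation of $\partial\chi$.
In rank $3$ we write $[uvw]$ for the chirotope, and direct the boundary cycle so that $[uvw]=+$ for each of its edges $uv$.
The usual rules of planar convexity then hold.
\begin{itemize}
\item[(R1)] Three vertices $u,v,w$ occur in this cyclic order if and only if $[uvw]=+$.
\item[(R2)] If $w_1,\dots,w_t$ are vertices in cyclic order, then any other element $e$ satisfies $[w_qw_{q+1}e]=-$ for at most one $q<t$.
\item[(R3)] If $e$ is the only element with $[uve]=-$, then $e$ is a vertex.
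\end{itemize}
For (R1), delete the non-vertices and then the other vertices one at a time.
For (R2), if $[w_qw_{q+1}e]=-$, then $e$ lies in the convex hull of the boundary arc from $w_q$ to $w_{q+1}$, and by (R1) this arc is weakly on the positive side of all the other chords.
Rule (R3) follows from (F2) and the orthogonality of circuits and cocircuits.

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Away from its ends, the link of the edge $a_ia_{i+1}$ in $\Sigma_n$ reads
\[
\dots,\ c_k,\ b_{4k+1-i},\ c_{k+1},\ b_{4k+5-i},\ c_{k+2},\ \dots
\]
and the link of $b_jb_{j+1}$ is given by the same formula with the roles of the two paths exchanged.
The flips can only insert vertices into these cycles.
Suppose that the resulting sphere is $\partial\chi$.
Orient it so that the tetrahedra $(a_i,a_{i+1},b_j,b_{j+1})$ of the original join are positive.
Since $(b_j,b_{j+1},a_i,a_{i+1})$ is an even permutation of this tuple, both kinds of links are then directed by increasing $k$.
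We may assume that $\chi$ induces this orientation.

Consider pairs $(i_0,j_0)$ with $30\le i_0,j_0\le n-30$ and $i_0+j_0=4k+1$ for some $k$, and put
\[
A=\{a_{i_0},\dots,a_{i_0+21}\},\qquad B=\{b_{j_0-20},\dots,b_{j_0+1}\},\qquad[uvw]=\chi(u,v,c_k,c_{k+1},w).
\]
We claim that for some such pair,
\begin{equation}\label{eq:convex}
[a_ia_{i+1}a_l]=+\ \text{ within }A\qquad\text{and}\qquad[b_jb_{j+1}b_l]=+\ \text{ within }B.
\end{equation}
Indeed, by (R2) in the contraction of $a_ia_{i+1}$, each triple $a_i,a_{i+1},a_l$ fails for at most one $k$.
So for each $i_0$ the first condition excludes at most $21\cdot20$ values of $j_0$, and likewise for the second condition with $j_0$ fixed.
This excludes only $O(n)$ of the $\Theta(n^2)$ pairs.

Fix a pair that satisfies \eqref{eq:convex}.
In the rank $3$ chirotope $[uvw]$, both $A$ and $B$ are convex polygons, directed by increasing index.
For $q=0,\dots,5$ let $\alpha_q=a_{i_0+4q}$ and $\beta_q=b_{j_0-4q}$, and let $e_q$ be the edge of $A$ that starts at $\alpha_q$.
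All $\beta_r$ lie in the link of $e_q$, and only $\beta_q$ lies between $c_k$ and $c_{k+1}$.
So (R1) in the contraction of $e_q$ gives
\[
[e_q\,\beta_r]=-\quad\text{if and only if}\quad q=r.
\]

Hence in the restriction to $A\cup\{\beta_1,\beta_3,\beta_5\}$ the edges $e_0,e_2,e_4$ lie on the boundary, and $\beta_1,\beta_3,\beta_5$ are vertices by (R3).
If we add only $\beta_q$ to $A$, for odd $q$, then by Lemma~\ref{lem:insert} it replaces a path that contains $e_q$ and none of $e_0,e_2,e_4$.
Therefore
\[
[\alpha_0\beta_1\alpha_2]=[\alpha_2\beta_3\alpha_4]=[\alpha_4\beta_5\alpha_0]=[\alpha_0\alpha_2\alpha_4]=+.
\]
By (R1) the six vertices occur in the cyclic order $\alpha_0,\beta_1,\alpha_2,\beta_3,\alpha_4,\beta_5$, so $[\beta_1\beta_3\beta_5]=+$.
But in the polygon $B$ these three elements occur in the order $\beta_5,\beta_3,\beta_1$, so $[\beta_1\beta_3\beta_5]=-$.
This contradiction shows that $\chi$ does not exist.
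\end{proof}

\end{document}
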